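\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{mainrem}{Remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\II}[1]{[\![#1]\!]}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[BGW trees with large sub-populations: a short proof]{A short proof
of the local limit theorem for Bienaym\'e-Galton-Watson trees with large
sub-populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

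\begin{document}

\begin{abstract}
Abraham, Bi and Delmas proved that a Bienaym\'e-Galton-Watson tree
conditioned on having large sub-populations converges locally to a Kesten
tree, when the offspring distribution is generic and aperiodic. We give a
short proof based on counting trees with given out-degrees. It also shows
that aperiodicity is not needed.
\end{abstract}

\maketitle

\section{Introduction}

A critical Bienaym\'e-Galton-Watson (BGW) tree that is conditioned to be
large usually looks, near its root, like the infinite size-biased tree of
Kesten~\cite{k86}. For conditioning on the total size, see
Kennedy~\cite{k75} and the survey of Janson~\cite{j12}. Abraham and
Delmas~\cite{ad14a,ad14b} treated conditioning on the number of vertices
with out-degree in one given set. Multi-type trees were studied
in~\cite{p16,adg18,s18}, and more recently by Poudevigne and
Th\'evenin~\cite{pt25}, for entire generating functions, and by Bernard and
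Stephenson~\cite{bs26}, who give simple proofs when the conditioning bears
only on the vertices having the type of the root.

Abraham, Bi and Delmas~\cite{abd} prescribe simultaneously the numbers of
vertices with out-degree in several sets, in fixed asymptotic proportions
and with no moment assumption. The purpose of this note is to give an
elementary proof of their main theorem.

\medskip

Let $p$ be a probability distribution on $\N=\{0,1,\ldots\}$, and let
$\ct_p$ be a BGW tree with offspring distribution $p$. We call $p$
\emph{non-trivial} if $p(0)>0$ and $p(0)+p(1)<1$, and \emph{critical} if its
mean is $1$; in the critical case $\ct_p^*$ is the associated Kesten tree.
For a tree $\bt$ and $A\subset\N$, let $L_A(\bt)$ count the vertices of $\bt$
with out-degree in $A$. Given a family $\ca=(A_j)_{j\in\II{1,J}}$ of subsets
of $\N$, we put:
\[
  L_\ca(\bt)=\big(L_{A_1}(\bt),\ldots,L_{A_J}(\bt)\big).
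\]
We write $|\cdot|$ for the $L^1$ norm and fix a \emph{direction}
$\alpha\in\R_+^J$ with $|\alpha|=1$. Our assumptions are the following.

\begin{enumerate}[(C1)]
\item\label{C1} The distribution $p$ is non-trivial, and $A_1,\ldots,A_J$ are
pairwise disjoint non-empty subsets of $\supp(p)$. The rest of $\supp(p)$,
possibly empty, is denoted by $A_0$.

\item\label{C2} There are $\theta\in(0,+\infty)$ and
$\beta_1,\ldots,\beta_J\in\R_+$ such that, with $\beta_0=1/\theta$, the
formula:
\begin{equation}\label{eq:tilt}
  p_\alpha(k)=\beta_j\,\theta^k\,p(k)
  \quad\text{for } k\in A_j \text{ and } j\in\II{0,J}
\end{equation}
defines a non-trivial critical probability distribution carried by
$\supp(p)$, which has direction $\alpha$:
\begin{equation}\label{eq:direction}
  \big(p_\alpha(A_1),\ldots,p_\alpha(A_J)\big)=a\,\alpha
  \quad\text{with}\quad a=1-p_\alpha(A_0)>0.
\end{equation}
\end{enumerate}

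A sequence of vectors $\bn=(n_1,\ldots,n_J)\in\N^J$ is called
\emph{admissible} if $|\bn|\to\infty$, $\bn/|\bn|\to\alpha$, and each of its
terms satisfies $\P(L_\ca(\ct_p)=\bn)>0$ and:
\begin{equation}\label{eq:zero}
  \alpha_j=0\implies n_j=0 \quad\text{for all } j\in\II{1,J}.
\end{equation}

\begin{mainthm}\label{th:main}
Assume~\ref{C1} and~\ref{C2}. Along every admissible sequence, we have the
local convergence:
\[
  \dist\big(\ct_p\,\big|\,L_\ca(\ct_p)=\bn\big)
  \xrightarrow[|\bn|\to\infty]{}\dist\big(\ct^*_{p_\alpha}\big).
\]
\end{mainthm}

This contains Theorem~1 of~\cite{abd}, which is restated there as
Theorem~6.4 (we use the numbering of the arXiv version). Indeed,
Hypothesis~(H1) of~\cite{abd} is~\ref{C1}. Hypotheses (H2) and (H3) provide a
critical parameter $\theta_\alpha\in[0,+\infty]$. The aperiodicity
hypothesis~(H4) then asks for two things: that
$\theta_\alpha\in(0,+\infty)$, which gives~\ref{C2} with the same
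distribution $p_\alpha$, and that the set:
\[
  (A_0-1)\,\cup\bigcup_{j\,\colon\,\alpha_j>0}(A_j-A_j)
\]
generates the group $\Z$. We do not use the second requirement.

\medskip

The proof in~\cite{abd}, which is the only one we know in this generality,
reduces the theorem to a ratio limit for the probabilities
$\P(L_\ca(\ct_{p_\alpha})=\bn)$. To obtain it, the tree is turned into a
multi-type BGW tree by an extension of Rizzolo's transformation~\cite{r15}.
One then applies the results of Abraham, Delmas and Guo~\cite{adg18}, which
rest on a multi-type Dwass formula and a strong ratio theorem for random
walks on $\Z^d$. In one case the mean matrix is not primitive, and the
arguments of~\cite{adg18} have to be reworked.

We replace the ratio limit by the much cruder bound
$\P(L_\ca(\ct_{p_\alpha})=\bn)\geq \mathrm{e}^{-o(|\bn|)}$, which comes from a single
well-chosen list of degree counts. Atypical degree frequencies are
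exponentially unlikely, so this conditioning cannot produce them, and typical
frequencies force the Kesten limit by an exact count. Apart from the
classical enumeration~\eqref{eq:forest} of plane forests, we need only
Stirling's formula, Hoeffding's inequality and the existence of a basis for a
subgroup of $\Z^{J+1}$.

Several of these ideas are borrowed. The tilting~\eqref{eq:tilt} and
Lemma~\ref{lem:tilt} come from~\cite{abd}, following~\cite{k75,j12,ad14a}.
Playing an exponential upper bound against a subexponential lower bound is
the usual route to the Gibbs conditioning principle, see
Csisz\'ar~\cite{c84}; a comparison of this kind also lies behind Neveu's
strong ratio theorem~\cite{n63}, which~\cite{adg18} extends. Large deviations
for the degree frequencies of size-conditioned trees are studied
in~\cite{dms05,bh08}. Lemma~\ref{lem:criterion} is a standard type of
computation for trees with prescribed degrees, close to the use of the cycle
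lemma in~\cite{j12,bm14}. What we add is the rounding argument of
Lemma~\ref{lem:lower}, which needs no aperiodicity, and the observation that
these pieces suffice.

\begin{mainrem}[Total size and number of leaves]
Take $A_1=\supp(p)\setminus\{0\}$, $A_2=\{0\}$ and $\alpha=(c,1-c)$ with
$c\in(0,1)$, and let $g$ be the generating function of $p$. As noted
in~\cite{abd}, \ref{C2} holds if $g(\theta)=p(0)+c\,\theta g'(\theta)<+\infty$
for some $\theta\in(0,+\infty)$. Theorem~\ref{th:main} then applies whatever
the support of $p$. For instance all out-degrees may be even, which~(H4)
excludes.
\end{mainrem}

\begin{mainrem}[On the hypotheses]
Condition~\eqref{eq:zero} cannot be dropped, by the example
in~\cite[Section~6.5]{abd}. The other half of~(H4) can be dropped:
Section~\ref{sec:degenerate} treats $\theta_\alpha\in\{0,+\infty\}$. The
criteria of~\cite[Sections~4 and~5]{abd} for the existence of $p_\alpha$ are
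separate results, which we neither use nor reprove.
\end{mainrem}

Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:tilt} we
pass from $p$ to $p_\alpha$ and prove the lower bound.
Theorem~\ref{th:main} is proved in Section~\ref{sec:limit}.

\section{Notation}\label{sec:notation}

\subsection{Discrete trees and local convergence}

Trees are rooted and ordered, and every vertex has finitely many children. We
write $\sharp\bt$ for the number of vertices of $\bt$ and
$L_k(\bt)=L_{\{k\}}(\bt)$. The sequence $(L_k(\bt))_{k\in\N}$ is the
\emph{degree profile} of $\bt$. Counting the edges of a finite tree gives:
\begin{equation}\label{eq:edges}
  \sum_k kL_k(\bt)=\sharp\bt-1,
  \quad\text{that is,}\quad
  \sum_k (k-1)L_k(\bt)=-1.
\end{equation}
Conversely, let $\nu=(\nu_k)_{k\in\N}$ be non-negative integers with finite
sum $N$, such that $\sum_k(k-1)\nu_k=-z$ with $z\geq1$. By the cycle lemma,
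see~\cite[Theorem~5.3.10]{stanley}, the number of ordered forests of $z$
trees having in total $\nu_k$ vertices of out-degree $k$, for every $k$, is:
\begin{equation}\label{eq:forest}
  \frac{z\,(N-1)!}{\prod_k\nu_k!}\cdot
\end{equation}

Let $r_h(\bt)$ be the tree formed by the vertices of $\bt$ of height at most
$h$. Random trees $T_m$ \emph{converge locally} in distribution to $T$ if
$\P(r_h(T_m)=\bt)\to\P(r_h(T)=\bt)$ for all $h\in\N$ and all trees $\bt$ of
height at most $h$.

\subsection{BGW trees}

For a probability distribution $q$ on $\N$, we build $\ct_q$ from independent
random variables $X_1,X_2,\ldots$ with law $q$, by giving $X_i$ children to
the $i$-th vertex in breadth-first order. For a finite tree $\bt$ we have,
with $0^0=1$:
\begin{equation}\label{eq:bgw}
  \P(\ct_q=\bt)=\prod_k q(k)^{L_k(\bt)}.
\end{equation}
An infinite tree uses all the $X_i$. So if $q(A)>0$, then $\ct_q$ is a.s.\
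finite on the event $\{L_A(\ct_q)<\infty\}$. In particular, all the
conditioned trees below are a.s.\ finite.

On $\{\sharp\ct_q=N\}$, the count $L_k(\ct_q)$ equals
$\sum_{i=1}^N\ind_{\{X_i=k\}}$, which is binomial with parameters $N$ and
$q(k)$. Hoeffding's inequality~\cite{h63} therefore gives, for
$\varepsilon>0$:
\begin{equation}\label{eq:hoeffding}
  \P\big(\sharp\ct_q=N,\ |L_k(\ct_q)/N-q(k)|\geq\varepsilon\big)
  \leq 2\,\mathrm{e}^{-2\varepsilon^2N}.
\end{equation}

\subsection{Kesten's tree}

Let $q$ be critical. The root of $\ct_q^*$ is special. A special vertex has
$k$ children with probability $kq(k)$, and one of them, chosen uniformly, is
special. The other vertices reproduce according to $q$, and all choices are
independent.

Let $\bt$ have height at most $h$, with $z$ vertices at height $h$ and, for
each $k$, with $d_k$ vertices of out-degree $k$ at heights less than $h$.
Summing over the $z$ positions of the special vertex at height $h$, we get:
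\begin{equation}\label{eq:kesten}
  \P\big(r_h(\ct^*_q)=\bt\big)=z\prod_k q(k)^{d_k}.
\end{equation}

\section{The conditioning under the critical distribution $p_\alpha$}
\label{sec:tilt}

In this section we assume~\ref{C1} and~\ref{C2}, write $q=p_\alpha$, and let
$\bn$ run through an admissible sequence.

\begin{lem}[Change of offspring distribution]\label{lem:tilt}
We have $\P(L_\ca(\ct_q)=\bn)>0$ and:
\[
  \dist\big(\ct_p\,\big|\,L_\ca(\ct_p)=\bn\big)
  =\dist\big(\ct_q\,\big|\,L_\ca(\ct_q)=\bn\big).
\]
\end{lem}

\begin{proof}
Let $\bt$ be a finite tree with out-degrees in $\supp(p)$ and
$L_\ca(\bt)=\bn$. Then $\sharp\bt=|\bn|+L_{A_0}(\bt)$, so
\eqref{eq:tilt}, \eqref{eq:edges} and~\eqref{eq:bgw} give:
\[
  \frac{\P(\ct_q=\bt)}{\P(\ct_p=\bt)}
  =\theta^{\sharp\bt-1}\,\theta^{-L_{A_0}(\bt)}\prod_{j=1}^J\beta_j^{n_j}
  =\theta^{|\bn|-1}\prod_{j=1}^J\beta_j^{n_j}.
\]
This ratio does not depend on $\bt$. It is positive, because $\beta_j=0$
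implies $\alpha_j=0$ and hence $n_j=0$. Both conditioned trees are a.s.\
finite with out-degrees in $\supp(p)$, so the result follows.
\end{proof}

\begin{lem}[The conditioning has subexponential cost]\label{lem:lower}
We have:
\[
  \P\big(L_\ca(\ct_q)=\bn\big)\geq \mathrm{e}^{-o(|\bn|)}.
\]
\end{lem}

\begin{proof}
Put $S=\supp(q)$ and $M=|\bn|/a$. For $k\in S$, let:
\[
  v_k=\big(\ind_{A_1}(k),\ldots,\ind_{A_J}(k),\,k-1\big)\in\Z^{J+1}.
\]
By~\eqref{eq:edges} and~\eqref{eq:forest}, a finitely supported
$\nu\in\N^S$ is the degree profile of a tree $\bt$ with $L_\ca(\bt)=\bn$ if
and only if:
\begin{equation}\label{eq:constraint}
  \sum_{k\in S}\nu_k\,v_k=(\bn,-1).
\end{equation}
We find a solution close to $Mq$, and then estimate its probability.

\medskip
\textbf{Rounding.} The integers $\lfloor Mq(k)\rfloor$, of which finitely
many are non-zero, solve~\eqref{eq:constraint} up to the error:
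\[
  w=(\bn,-1)-\sum_{k\in S}\lfloor Mq(k)\rfloor\,v_k .
\]
Since $q$ is critical with direction $\alpha$, the series $\sum_k q(k)v_k$
converges absolutely to $(a\alpha,0)$, which is also the limit of
$(\bn,-1)/M$. By dominated convergence, $|w|=o(M)$.

Let $G$ be the subgroup of $\Z^{J+1}$ generated by $(v_k)_{k\in S}$. As
$\P(L_\ca(\ct_q)=\bn)>0$, equation~\eqref{eq:constraint} has a solution, so
$w\in G$. Fix a basis of $G$. It is linearly independent over $\R$, so the
coordinates of $w$ in this basis are integers of size $O(|w|)$. Express each
basis vector, once and for all, as an integer combination of the $v_k$. This
yields a finite set $F\subset S$, independent of $\bn$, such that:
\[
  w=\sum_{k\in F}c_k\,v_k
  \quad\text{with}\quad c_k\in\Z \quad\text{and}\quad c_k=o(M).
\]
Set $c_k=0$ for $k\notin F$, and $\nu_k=\lfloor Mq(k)\rfloor+c_k$ for
$k\in S$. For $M$ large all the $\nu_k$ are non-negative, and $\nu$
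solves~\eqref{eq:constraint}. Moreover $\nu_k\sim Mq(k)$ for each $k\in S$,
and $N=\sum_k\nu_k\sim M$ by dominated convergence.

\medskip
\textbf{Counting.} Keeping only the trees with profile $\nu$, we get
from~\eqref{eq:forest} and~\eqref{eq:bgw}:
\begin{equation}\label{eq:one-profile}
  \P\big(L_\ca(\ct_q)=\bn\big)
  \geq (N-1)!\prod_{k\in S}\frac{q(k)^{\nu_k}}{\nu_k!}
  =\frac1N\,\frac{N!}{M^N}\prod_{k\in S}\frac{(Mq(k))^{\nu_k}}{\nu_k!}\cdot
\end{equation}
By Stirling's formula, $x^\ell/\ell!=\mathrm{e}^{x+o(x)}$ when $x\to\infty$ and
$\ell\sim x$. Thus $N!/M^N=\mathrm{e}^{-M+o(M)}$, and for each fixed $k$ the $k$-th
factor of the last product is $\mathrm{e}^{Mq(k)+o(M)}$. For $k\notin F$ this factor
is at least $1$, since $\nu_k\leq Mq(k)$. Hence, for every finite set $K$
with $F\subset K\subset S$, we may discard the factors outside $K$ and
obtain:
\[
  \liminf_{|\bn|\to\infty}\frac1M\log\P\big(L_\ca(\ct_q)=\bn\big)
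  \geq -1+q(K).
\]
Let $K$ increase to $S$ to conclude.
\end{proof}

\section{Local limit of the conditioned trees}\label{sec:limit}

\subsection{From degree frequencies to Kesten's tree}

\begin{lem}[A criterion for local convergence]\label{lem:criterion}
Let $q$ be a critical distribution. Let $(T_m)_{m\in\N}$ be finite random
trees, each of which is uniformly distributed conditionally on its degree
profile. Assume that, in probability, $\sharp T_m\to\infty$ and
$L_k(T_m)/\sharp T_m\to q(k)$ for all $k\in\N$. Then $T_m$ converges locally
in distribution to $\ct_q^*$.
\end{lem}

\begin{proof}
Let $h$, $\bt$, $z$ and $d=(d_k)$ be as in~\eqref{eq:kesten}, and put
$s=\sum_kd_k$. Write $\nu$ for the profile of $T_m$ and $N=\sharp T_m$. A
tree with profile $\nu$ whose truncation at height $h$ is $\bt$ is obtained,
in a unique way, by placing an ordered forest of $z$ trees with profile
$\nu-d$ on the vertices of $\bt$ at height $h$. On $\{N>s\}$, two
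applications of~\eqref{eq:forest} give:
\[
  \P\big(r_h(T_m)=\bt\,\big|\,\nu\big)
  =z\,\frac{\prod_k\nu_k(\nu_k-1)\cdots(\nu_k-d_k+1)}
  {(N-1)(N-2)\cdots(N-s)}\cdot
\]
(Both sides vanish if $z=0$ or if $\nu_k<d_k$ for some $k$.) The numerator
and the denominator each have $s$ factors, so this conditional probability
tends in probability to $z\prod_kq(k)^{d_k}$. As it is bounded by $1$, its
expectation has the same limit, which is~\eqref{eq:kesten}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $q=p_\alpha$. By Lemma~\ref{lem:tilt}, it is enough to consider a tree
$T_\bn$ distributed as $\ct_q$ conditioned on $\{L_\ca(\ct_q)=\bn\}$.
By~\eqref{eq:bgw}, $T_\bn$ is uniform given its profile, and
$\sharp T_\bn\geq|\bn|$. For $k\in\N$ and $\varepsilon>0$,
inequality~\eqref{eq:hoeffding} and Lemma~\ref{lem:lower} give:
\[
  \P\left(\left|\frac{L_k(T_\bn)}{\sharp T_\bn}-q(k)\right|
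  \geq\varepsilon\right)
  \leq\frac{\sum_{N\geq|\bn|}2\,\mathrm{e}^{-2\varepsilon^2N}}
  {\P(L_\ca(\ct_q)=\bn)}
  \leq \mathrm{e}^{-2\varepsilon^2|\bn|+o(|\bn|)}
  \xrightarrow[|\bn|\to\infty]{}0.
\]
Lemma~\ref{lem:criterion} completes the proof. \qed

\begin{rem}[Admissible sequences and uniqueness of $p_\alpha$]
Under~\ref{C1} and~\ref{C2}, admissible sequences exist. Take
$\nu_k=\lfloor mq(k)\rfloor$ for $k\geq1$ and
$\nu_0=1+\sum_{k\geq1}(k-1)\nu_k$. This is the profile of a tree $\bt_m$ with
out-degrees in $\supp(q)$, and $\nu/m\to q$ in $L^1$ as $m\to\infty$. So the
sequence $L_\ca(\bt_m)$ is admissible. Admissibility does not involve
$p_\alpha$, and the law of the root degree of $\ct^*_{p_\alpha}$ determines
$p_\alpha$. Hence Theorem~\ref{th:main} also shows that at most one
distribution satisfies~\ref{C2}.
\end{rem}

\subsection{The degenerate parameters}\label{sec:degenerate}

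This last part is not needed for Theorem~\ref{th:main}. It deals with the
values $\theta_\alpha=0$ and $\theta_\alpha=+\infty$, which~(H4) excludes.
Put $\cj^*=\{j\in\II{1,J}\,\colon\,\alpha_j>0\}$. In these two cases, the
distribution $p_\alpha$ of~\cite{abd} is:
\begin{equation}\label{eq:degenerate}
  p_\alpha=b\,\delta_1+(1-b)\sum_{j\in\cj^*}\alpha_j\,\delta_{k_j}
  \quad\text{with}\quad b=p(1)\,\ind_{\{1\in A_0\}},
\end{equation}
where, respectively:
\begin{enumerate}[(i)]
\item\label{it:min} $0\notin A_0$, and $k_j=\min A_j$ for $j\in\cj^*$;
\item\label{it:max} $A_0\subset\{1\}$, and $k_j=\max A_j<\infty$ for
$j\in\cj^*$.
\end{enumerate}

\begin{prop}[Local limit in the degenerate cases]\label{prop:degenerate}
Assume~\ref{C1} and either~\ref{it:min} or~\ref{it:max}. If the
distribution~\eqref{eq:degenerate} is non-trivial and critical, then the
conclusion of Theorem~\ref{th:main} holds.
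\end{prop}

\begin{proof}
Let $T$ be distributed as $\ct_p$ conditioned on $\{L_\ca(\ct_p)=\bn\}$, and
set $k_0=1$. Criticality means that $\sum_{j\in\cj^*}\alpha_j(k_j-1)=0$. So
\eqref{eq:zero} and~\eqref{eq:edges} give:
\[
  \sum_{j\in\{0\}\cup\cj^*}\ \sum_{k\in A_j}(k-k_j)\,L_k(T)
  =-1-\sum_{j\in\cj^*}(k_j-1)\,n_j=o(|\bn|).
\]
The terms on the left all have the same sign. Writing
$U=L_{A_0\cap\{1\}}(T)$, we deduce that, with deterministic error bounds:
\[
  L_{k_j}(T)=\alpha_j|\bn|+o(|\bn|)\quad\text{for } j\in\cj^*,
  \qquad\text{and}\qquad
  \sharp T-U=|\bn|+o(|\bn|).
\]

We claim that $U/|\bn|\to b/(1-b)$ in probability. If $1\notin A_0$, then
$U=b=0$. Otherwise, erase the vertices of $T$ with one child. This leaves a
tree $\bar T$ with $\sharp T-U$ vertices and the same value of $L_\ca$. One
recovers $T$ by inserting a chain of vertices with one child just before each
vertex of $\bar T$, the root included. By~\eqref{eq:bgw}, given $\bar T$, the
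lengths of these chains are independent with law $((1-b)b^i)_{i\in\N}$. The
claim follows from the law of large numbers.

Thus, in probability, $\sharp T/|\bn|\to1/(1-b)$, $U/\sharp T\to b$ and
$L_{k_j}(T)/\sharp T\to(1-b)\alpha_j$ for $j\in\cj^*$. The limiting
frequencies add up to $1$, so $L_k(T)/\sharp T\to p_\alpha(k)$ for every $k$.
Since $T$ is uniform given its profile, Lemma~\ref{lem:criterion} applies.
\end{proof}

Together, Theorem~\ref{th:main} and Proposition~\ref{prop:degenerate} show
that the main theorem of~\cite{abd} holds under (H1)--(H3) alone.

\begin{thebibliography}{99}

\bibitem{abd} R.~Abraham, H.~Bi and J.-F.~Delmas.
Conditioning Bienaym\'e-Galton-Watson trees to have large sub-populations.
\emph{Adv. Appl. Probab.}, 58(1):345--386, 2026. arXiv:2311.17716.

\bibitem{ad14a} R.~Abraham and J.-F.~Delmas.
Local limits of conditioned Galton-Watson trees: the infinite spine case.
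\emph{Electron. J. Probab.}, 19(2):1--19, 2014.

\bibitem{ad14b} R.~Abraham and J.-F.~Delmas.
Local limits of conditioned Galton-Watson trees: the condensation case.
\emph{Electron. J. Probab.}, 19(56):1--29, 2014.

\bibitem{adg18} R.~Abraham, J.-F.~Delmas and H.~Guo.
Critical multi-type Galton-Watson trees conditioned to be large.
\emph{J. Theoret. Probab.}, 31:757--788, 2018.

\bibitem{bh08} Y.~Bakhtin and C.~Heitsch.
Large deviations for random trees.
\emph{J. Stat. Phys.}, 132:551--560, 2008.

\bibitem{bs26} M.~A.~Bernard and R.~Stephenson.
The skeleton-blocks decomposition of Bienaym\'e trees, and applications to
their local convergence. arXiv:2609.20657, 2026.

\bibitem{bm14} N.~Broutin and J.-F.~Marckert.
Asymptotics of trees with a prescribed degree sequence and applications.
\emph{Random Structures Algorithms}, 44:290--316, 2014.

\bibitem{c84} I.~Csisz\'ar.
Sanov property, generalized $I$-projection and a conditional limit theorem.
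\emph{Ann. Probab.}, 12:768--793, 1984.

\bibitem{dms05} A.~Dembo, P.~M\"orters and S.~Sheffield.
Large deviations of Markov chains indexed by random trees.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 41:971--996, 2005.

\bibitem{h63} W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{j12} S.~Janson.
Simply generated trees, conditioned Galton-Watson trees, random allocations
and condensation. \emph{Probab. Surv.}, 9:103--252, 2012.

\bibitem{k75} D.~P.~Kennedy.
The Galton-Watson process conditioned on the total progeny.
\emph{J. Appl. Probab.}, 12:800--806, 1975.

\bibitem{k86} H.~Kesten.
Subdiffusive behavior of random walk on a random cluster.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 22:425--487, 1986.

\bibitem{n63} J.~Neveu.
Sur le th\'eor\`eme ergodique de Chung-Erd\H{o}s.
\emph{C. R. Acad. Sci. Paris}, 257:2953--2955, 1963.

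\bibitem{p16} S.~P\'enisson.
Beyond the Q-process: various ways of conditioning the multitype
Galton-Watson process. \emph{ALEA Lat. Am. J. Probab. Math. Stat.},
13:223--237, 2016.

\bibitem{pt25} R.~Poudevigne and P.~Th\'evenin.
Existence of critical tiltings and local limits of general size-conditioned
Bienaym\'e-Galton-Watson multitype trees. arXiv:2503.11501, 2025.

\bibitem{r15} D.~Rizzolo.
Scaling limits of Markov branching trees and Galton-Watson trees conditioned
on the number of vertices with out-degree in a given set.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 51:512--532, 2015.

\bibitem{stanley} R.~P.~Stanley.
\emph{Enumerative Combinatorics, Vol.~2}. Cambridge University Press, 1999.

\bibitem{s18} R.~Stephenson.
Local convergence of large critical multi-type Galton-Watson trees and
applications to random maps. \emph{J. Theoret. Probab.}, 31:159--205, 2018.

\end{thebibliography}

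\end{document}
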